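# A short proof of dimension-free maximal inequalities for discrete 1-symmetric convex bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niksiński proved that the dyadic maximal operator over the lattice points of a 1-symmetric convex body is bounded on $\ell^p(\mathbb Z^d)$, $p\ge2$, by an absolute constant. We give a short proof. The required Fourier decay comes from two exact identities: a summation by parts and an exchange of two coordinates. We also reprove his moment, concentration and small-scale theorems, remove the $\varepsilon$-loss from the last of these, and extend the dyadic theorem to all $p>1$.

## 1. Introduction

A convex body $G\subset\mathbb R^d$ is *1-symmetric* if it is invariant under permutations and sign changes of the coordinates. For such a body let $A=G\cap\mathbb Z^d$, let $X$ be uniformly distributed on $A$, and put

$$M_Gf(y)=\mathbb E f(y-X),\qquad n=n(G)=\max_{x\in A}|x|_1,\qquad \kappa=\kappa(G)=n/d .$$

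Our $\kappa$ is the $\widetilde\kappa$ of [N]. Throughout, $d$ and $G$ are arbitrary, and constants are absolute unless a subscript indicates otherwise.

The main theorem is [N, Theorem 1.4].

**Theorem 1.** For $2\le p\le\infty$,
$$\Big\|\sup_{j\in\mathbb Z}|M_{2^jG}f|\Big\|_p\lesssim\|f\|_p .$$

We also prove the other three theorems stated in the introduction of [N]. The next statement consists of [N, Theorems 1.2 and 1.3].

**Theorem 2.** (a) For $1\le q<\infty$, we have $\mathbb E|X_1|^q\approx_q\max(\kappa,\kappa^q)$.

(b) There are $t_0,c>0$ such that for $t\ge t_0$,
$$\mathbb P\big(|X|_2\ge t\kappa\sqrt d\big)\le e^{-ct\sqrt d}\quad(\kappa\ge\tfrac12),\qquad 
\mathbb P\big(|X|_2\ge t\sqrt{n}\big)\le \kappa^{ct\sqrt n}\quad(0<\kappa\le\tfrac12).$$

**Theorem 3.** There is $c_0>0$ such that for $2\le p\le\infty$,
$$\Big\|\sup_{t>0:\ \kappa(tG)\le c_0}|M_{tG}f|\Big\|_p\lesssim\|f\|_p .$$

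In [N, Theorem 1.5] the range is $\kappa(tG)\le d^{-\varepsilon}$ and the constant depends on $\varepsilon$. That result follows from Theorem 3 when $d^{-\varepsilon}\le c_0$. Otherwise $d\lesssim_\varepsilon1$, and only $O_\varepsilon(1)$ averaging sets occur, since they all lie in $[-d,d]^d$.

**Theorem 4.** Theorem 1 also holds for $1<p<2$, with a constant depending only on $p$.

### Previous work

Dimension-free bounds for general symmetric convex bodies in $\mathbb R^d$ are due to Bourgain [B1, B2] and Carbery [C]. Bourgain, Mirek, Stein and Wróbel began the discrete theory with cubes [BMSW1] and dyadic Euclidean balls [BMSW2]. Further results on $\ell^q$ balls are in [KMPW, N2, NW, KNW].

Bounds for all radii and all $p>1$ are now known for Euclidean balls, by Hormozi, Niksiński and Wróbel [HNW] (see also Jin and Su [JS]), and for cubes, by Mirek, Szarek and Wróbel [MSW]. Those proofs use product formulas special to these bodies.

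To my knowledge, the only previous proof of Theorem 1 is that of [N]. It treats three ranges:

- For $\kappa\gtrsim d$ it uses Bourgain's continuous maximal theorem and a comparison principle from [BMSW1].
- For $1\lesssim\kappa\lesssim d$ it reduces the dimension, compares lattice sums with integrals, and applies Bourgain's Fourier estimate for isotropic bodies and concentration inequalities for random permutations.
- For small $\kappa$ it uses bounds for Krawtchouk polynomials.

The other theorems of [N] also use the lattice point asymptotics of [KNW] and the multiparameter maximal theorem of [NW].

### What is new

The proof of Theorem 1 is complete in Sections 2–4 and uses none of these tools. Apart from Plancherel's theorem and interpolation, it quotes only Stein's maximal theorem for semigroups.

- One summation by parts (Lemma 7) handles all large scales, with no dimension reduction and no continuous theory.
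- One exchange of coordinates (Lemma 8) handles the small scales. A lazy random walk step makes a separate treatment of the frequency $(\frac12,\dots,\frac12)$ unnecessary.
- One counting lemma (Lemma 5) gives the coordinate tails at every scale.

Theorem 3 comes from expanding a product and summing a geometric series. Its range $\kappa\le c_0$, and Theorem 4, appear to be new for general 1-symmetric bodies. We do not prove the conjecture of [N] on the supremum over all radii.

We retain several ideas from [N] and [BMSW2]: counting by moving mass between coordinates, the statements of Lemma 6(b),(c), the comparison with a semigroup, and the selection of radii in Section 6. Each is proved here.

## 2. Counting

If $n=0$, then $X=0$ and $M_G$ is the identity. So assume $n\ge1$. Write $N_a(x)=\#\{i:|x_i|=a\}$.

Every nonempty intersection of $A$ with a line parallel to a coordinate axis is a symmetric interval. Taking the convex hull of $(\pm x_i,0)$ and $(0,\pm x_i)$ gives a second property.

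> **Splitting.** If $x\in A$, $i\ne j$ and $x_j=0$, then $x$ remains in $A$ when $(x_i,x_j)$ is replaced by any integers $(a,b)$ with $|a|+|b|\le|x_i|$.

Take $x\in A$ with nonnegative entries and $|x|_1=n$. If $n\le d$, repeated splitting turns $x$ into a vector with $n$ ones. In all cases, averaging the permutations of $x$ gives $(\kappa,\dots,\kappa)\in G$, so $[-\kappa,\kappa]^d\subset G$. Hence

$$|A|\ge2^n\binom dn\ge\Big(\frac2\kappa\Big)^{\kappa d}\quad(\kappa\le1),\qquad |A|\ge(2\lfloor\kappa\rfloor+1)^d\ge(1+\kappa)^d\quad(\kappa\ge1).\tag{1}$$

Set $L=\lceil16\kappa\rceil$ and $\rho=4\kappa/L\le1/4$.

**Lemma 5.** For all integers $a_1,\dots,a_d\ge0$,
$$\mathbb P(|X_i|\ge La_i\text{ for all }i)\le\rho^{a_1+\dots+a_d}.$$

*Proof.* Let $E_a\subset A$ be this event. By symmetry and induction, it suffices to show that $|E_a|\le\rho|E_{a-e_1}|$ when $a_1\ge1$ and $E_a\ne\emptyset$.

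In that case $\sum a_i\le n/L\le d/16$. So $a$ vanishes in at least $d/2$ places, and we may assume $a_d=0$. Both sets are invariant under permutations of these places. Thus the mean of $|x_d|$ on each set is at most $2\kappa$.

Let $W=\{x\in E_a:x_d=0\}$. The set $E_a$ consists of $|W|$ symmetric intervals in the direction $e_d$. On an interval with $w$ points, $\sum(1+4|x_d|)=w+w^2-1\ge w^2$. By Cauchy–Schwarz, $|E_a|^2/|W|\le(1+8\kappa)|E_a|$. Therefore
$$|E_a|\le(L+1)|W|.$$

For $x\in W$ and $1\le s\le L$, the point $x+\operatorname{sgn}(x_1)(se_d-Le_1)$ lies in $E_{a-e_1}$ by splitting. These points are distinct, since the last coordinate determines $s$ and $\operatorname{sgn}(x_1)$. Summing the moduli of their last coordinates gives
$$\tfrac12L(L+1)|W|\le2\kappa|E_{a-e_1}|.$$
The two displays prove the claim. ∎

**Lemma 6.**

(a) Theorem 2(a) holds.

(b) $\mathbb P(X_1=0)\lesssim1/\kappa$.

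(c) If $\kappa\le2^{-9}$, then $\mathbb P(N_1(X)<n/2)\le2^{-n}$ and $|A|\le4^n\binom dn$.

*Proof.* (a) Since $\mathbb E|X_1|\le\kappa$, Lemma 5 gives
$$\mathbb E|X_1|^q\le L^{q-1}\kappa+\sum_{a\ge1}L^q(a+1)^q\rho^a\lesssim_qL^{q-1}\kappa\lesssim_q\max(\kappa,\kappa^q).$$

For the lower bound put $\lambda=\log(1+4/\kappa)$. By Jensen's inequality,
$$|A|e^{-\lambda d\,\mathbb E|X_1|}\le\sum_{x\in\mathbb Z^d}e^{-\lambda|x|_1}=(1+\kappa/2)^d.$$
By (1), $\lambda\mathbb E|X_1|$ is at least $\kappa(\log(2/\kappa)-\frac12)$ if $\kappa\le1$, and at least $\log\frac43$ if $\kappa\ge1$. Both bounds are $\gtrsim\lambda\kappa$, so $\mathbb E|X_1|\gtrsim\kappa$. Finally, $\mathbb E|X_1|^q\ge\max(\mathbb E|X_1|,(\mathbb E|X_1|)^q)$, because $X_1$ is an integer.

(b) This is clear for $d=1$. For $d\ge2$, let $G'\subset\mathbb R^{d-1}$ be the section of $G$ by $x_d=0$, and let $A'=G'\cap\mathbb Z^{d-1}$. Deleting an entry of smallest modulus from a maximizer of $|x|_1$ shows that $\kappa(G')\ge\kappa$.

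The points $(x_1-s,x_2,\dots,x_{d-1},s)$, with $x\in A'$ and $s$ an integer between $0$ and $x_1$, are distinct and lie in $A$. Applying (a) to $G'$ gives $|A|\ge\sum_{x\in A'}|x_1|\gtrsim\kappa|A'|$.

(c) The number of $x\in\mathbb Z^d$ with $|x|_1\le n$ and exactly $s$ nonzero entries is
$$2^s\binom ds\binom ns\le2^n\binom dn\cdot(2\kappa)^{n-s}\binom ns.$$
Here we used $\binom ds/\binom d{s+1}\le2\kappa$ for $s<n$. Summing over $s$ bounds $|A|$.

If $N_1(x)<n/2$, then $s\le N_1(x)+(n-N_1(x))/2<3n/4$. By (1), this event has probability at most $2^n(2\kappa)^{n/4}\le2^{-n}$. ∎

## 3. Two Fourier estimates

Let $e(t)=e^{2\pi it}$. For $0\ne\xi\in[-\frac12,\frac12]^d$, with Euclidean norm $|\xi|$, put
$$m=\mathbb E\,e(X\cdot\xi),\qquad c_j=\cos2\pi\xi_j,\qquad\gamma=\frac1d\sum_{j=1}^dc_j,\qquad u=1-\gamma\approx\frac{|\xi|^2}d.$$
Thus $m$ is the multiplier of $M_G$. Since $X$ is symmetric and has uncorrelated coordinates, Lemma 6(a) gives
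$$|1-m|\le2\pi^2|\xi|^2\,\mathbb EX_1^2\lesssim(\kappa+\kappa^2)\,du.\tag{2}$$

**Lemma 7.** We have $|m|^2\le9\,\mathbb P(X_1=0)(1+|\xi|^{-1})$. In particular, $|m|^2\lesssim\kappa^{-1}(1+|\xi|^{-1})$.

*Proof.* Put
$$h=\max\big(1,\lfloor1/(2|\xi|)\rfloor\big),\qquad\theta_j=\pi h\xi_j,\qquad S^2=\sum_j\sin^2\theta_j,\qquad\beta=h\,\mathbb P(X_1=0).$$
Since $|\theta_j|\le\pi/2$, we have $S\ge2h|\xi|\ge1/2$.

Let $b_j^\pm$ be the indicator of the event $X\pm he_j\notin A$. Exactly $|A|\,\mathbb P(X_1=0)$ lines in the direction $e_j$ meet $A$, and each contains at most $h$ points of either event. Hence $\mathbb Eb_j^\pm\le\beta$.

Translation by $he_j$ maps $\{b_j^+=0\}$ onto $\{b_j^-=0\}$, so
$$e^{i\theta_j}\,\mathbb E\big[e(X\cdot\xi)(1-b_j^+)\big]=e^{-i\theta_j}\,\mathbb E\big[e(X\cdot\xi)(1-b_j^-)\big].$$
Equivalently,
$$2i\,m\sin\theta_j=\mathbb E\Big[e(X\cdot\xi)\Big((b_j^+-b_j^-)\cos\theta_j+i(b_j^++b_j^-)\sin\theta_j\Big)\Big].$$

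The function $b_j^+-b_j^-$ is odd in $X_j$ and even in every other coordinate. These $d$ functions are therefore orthogonal, and each has second moment at most $2\beta$. Multiply the identity by $\sin\theta_j$ and sum over $j$:
$$2S^2|m|\le\mathbb E\Big|\sum_j(b_j^+-b_j^-)\sin\theta_j\cos\theta_j\Big|+2\beta S^2\le S\sqrt{2\beta}+2\beta S^2.$$
Thus $|m|\le\min(1,\sqrt{2\beta}+\beta)\le3\sqrt\beta$. Now use $h\le1+|\xi|^{-1}$ and Lemma 6(b). ∎

For $x\in\mathbb Z^d$, let $\Phi_x=\mathbb E\,e(Y\cdot\xi)$, where $Y$ is uniform on the orbit of $x$ under signed permutations. Then $m=\mathbb E\Phi_X$. The next argument is in the spirit of Charles Stein's method of exchangeable pairs.

**Lemma 8.** If $\kappa\le2^{-9}$, then $\sqrt{n(1-\gamma^2)}\,|m|\le4$.

*Proof.* Fix $x\in A$ with $N_1(x)\ge n/2$. Note that $N_0(x)\ge d-n\ge n/2$ as well. Let $Y$ be uniform on the orbit of $x$.

Choose independently a uniformly random entry of $Y$ of modulus $1$ and a uniformly random zero entry. Replace the first by $0$ and the second by an independent random sign. This rule preserves the orbit and commutes with signed permutations, so the result is again uniform on the orbit. Hence
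$$\Phi_x=\mathbb E[e(Y\cdot\xi)UV],\qquad U=\frac1{N_1(x)}\sum_{j:\,|Y_j|=1}e(-Y_j\xi_j),\qquad V=\frac1{N_0(x)}\sum_{j:\,Y_j=0}c_j.$$

In each average the indices, listed in random order, form a sample without replacement. The signs in $U$ are independent and uniform. Every summand has mean $\gamma$ and modulus at most $1$, so its variance is at most $1-\gamma^2$. Two different summands of the same average have covariance
$$\frac1{d(d-1)}\sum_{j\ne k}(c_j-\gamma)(c_k-\gamma)=-\frac1{d(d-1)}\sum_j(c_j-\gamma)^2\le0.$$
So $U$ and $V$ each have variance at most $2(1-\gamma^2)/n$. It follows that
$$(1-\gamma^2)|\Phi_x|=\big|\mathbb E[e(Y\cdot\xi)(UV-\gamma^2)]\big|\le\mathbb E|U-\gamma|+\mathbb E|V-\gamma|\le\sqrt{8(1-\gamma^2)/n}.$$
Averaging over $x$ and using Lemma 6(c) gives $\sqrt{n(1-\gamma^2)}\,|m|\le\sqrt8+\sqrt n\,2^{-n}\le4$. ∎

## 4. Proof of Theorem 1

Let $R$ be the operator of averaging over the $2d$ nearest neighbours. Its multiplier is $\gamma$. The operators $H_s=e^{-s(I-R)}$, with multipliers $e^{-su}$, form a semigroup of convolutions with symmetric probability measures. Stein's maximal theorem for symmetric diffusion semigroups [S, p. 73] gives
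$$\Big\|\sup_{s>0}|H_sf|\Big\|_p\lesssim_p\|f\|_p\qquad(1<p\le\infty).\tag{3}$$

We use the following standard consequence. Write $\omega(y)=\min(y,1/y)$.

**Lemma 9.** Let the positive sequence $(s_j)$ have $O(1)$ terms in each interval $[y,2y]$, and let $\sum\epsilon_j^2\lesssim1$. Suppose that the operators $T_j$ have multipliers $\tau_j$ satisfying
$$|1-\tau_j|\lesssim s_ju,\qquad|\tau_j|\lesssim(s_ju)^{-1/4}+\epsilon_j$$
wherever $\hat f\ne0$. Then $\|\sup_j|T_jf|\|_2\lesssim\|f\|_2$.

*Proof.* Use the first hypothesis when $s_ju\le1$ and the second otherwise. This gives
$$|\tau_j-e^{-s_ju}|\lesssim\omega(s_ju)^{1/4}+\epsilon_j.\tag{4}$$
The squares of the right-hand sides have bounded sum. By Plancherel, $\sum_j\|T_jf-H_{s_j}f\|_2^2\lesssim\|f\|_2^2$. Now apply (3). ∎

*Proof of Theorem 1.* By interpolation with the trivial bound on $\ell^\infty$, it suffices to take $p=2$. Write $M_j,m_j,n_j,\kappa_j$ for the objects attached to $2^jG$. Doubling a lattice point shows that $n_{j+1}\ge2n_j$. If $n_j=0$, then $M_j=I$.

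For the indices with $\kappa_j>2^{-9}$, take $s_j=d\kappa_j^2$, so that $s_ju\approx(\kappa_j|\xi|)^2$. By (2) and Lemma 7, Lemma 9 applies to $T_j=M_j$ with $\epsilon_j=\kappa_j^{-1/2}$.

For the indices with $0<\kappa_j\le2^{-9}$, take $s_j=n_j$ and $T_j=\frac12(I+R)M_j$. Then $|M_jf|\le2T_j|f|$ and $\tau_j=\frac12(1+\gamma)m_j$. By (2) and Lemma 8,
$$|1-\tau_j|\le\frac u2+|1-m_j|\lesssim n_ju,\qquad|\tau_j|^2\le\frac{4(1+\gamma)}{n_j(1-\gamma)}\le\frac8{n_ju}.$$
Since also $|\tau_j|\le1$, Lemma 9 applies with $\epsilon_j=0$. ∎

This completes the proof of the main theorem. The remaining three sections are independent of one another.

## 5. Proof of Theorem 2(b)

We apply the order statistics argument of Bobkov and Nazarov [BN], as [N] does. Lemma 5 lets us treat both regimes at once.

Let $Z_1\ge Z_2\ge\cdots$ be the numbers $\lfloor|X_i|/L\rfloor$ in decreasing order, and let $K=n/L=\rho d/4$. Then $Z_r=0$ for $r>K$. For $s>0$ and $1\le r\le K$, put
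$$a_r=1+\log(8eK/r)+s/r.$$
Lemma 5 and the bound $\rho\le1/e$ give
$$\mathbb P(Z_r\ge a_r)\le\binom dr\rho^{ra_r}\le\Big(\frac{4eK}r\Big)^r\Big(\frac{8eK}r\Big)^{-r}\rho^s=2^{-r}\rho^s.$$
Comparison with $\int_0^K\log^2(8eK/r)\,dr\approx K$ shows that $\sum_{r\le K}a_r^2\lesssim K+s^2$.

The coordinates with $|X_i|<L$ contribute at most $Ln=L^2K$ to $|X|_2^2$. So, with probability at least $1-\rho^s$,
$$|X|_2^2\le L^2K+4L^2\sum_rZ_r^2\lesssim L^2(K+s^2).$$
Taking $s=t\sqrt K$ with $t\ge1$, we obtain
$$\mathbb P\big(|X|_2\ge Ct\sqrt{Ln}\big)\le\rho^{t\sqrt{n/L}}.$$

If $\kappa\ge\frac12$, then $16\kappa\le L\le18\kappa$ and $\rho\le\frac14$. If $\kappa\le\frac12$, then $1\le L\le8$ and $\rho^2\le4\kappa\cdot\frac14=\kappa$. Rescaling $t$ gives both assertions. ∎

## 6. Proof of Theorem 3

We need a bound of Krawtchouk type, which is known (see [HKS] and [N2, Proposition 3.4]). We prove it by the classical integral formula for sampling without replacement, as in [ER].

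**Lemma 10.** Let $z_1,\dots,z_D\in[-1,1]$ have mean $g$. Let $J$ be a uniformly random $k$-element subset of $\{1,\dots,D\}$, where $1\le k\le D/2$. Then
$$\Big|\mathbb E\prod_{j\in J}z_j\Big|\lesssim e^{-k(1-|g|)/4}.$$

*Proof.* With $\alpha=k/D\le\frac12$, extracting a coefficient gives
$$\binom Dk\alpha^k(1-\alpha)^{D-k}\,\mathbb E\prod_{j\in J}z_j=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-ikt}\prod_{j=1}^D(1-\alpha+\alpha z_je^{it})\,dt.$$
The factor in front of the expectation is $\gtrsim k^{-1/2}$ by Stirling's formula. Also,
$$|1-\alpha+\alpha z_je^{it}|^2\le1-2\alpha(1-\alpha)(1-z_j\cos t)\le e^{-\alpha(1-z_j\cos t)}.$$
So the integrand has modulus at most
$$e^{-k(1-g\cos t)/2}\le e^{-k(1-|g|)/4}\,e^{-k(1-|\cos t|)/4}.$$
The last factor has integral $O(k^{-1/2})$. ∎

Fix $\delta=2^{-8}$. Call $x\in\mathbb Z^d$ *good* if $1\le|x|_1\le d/2$ and $N_a(x)\le\delta a^{-4}N_1(x)$ for all $a\ge2$. Let $O_x$ be the operator of averaging over the orbit of $x$. With $\sigma$ a uniformly random permutation, its multiplier is
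$$\Phi_x=\mathbb E\prod_{i=1}^d\cos(2\pi x_i\xi_{\sigma(i)}).$$

**Lemma 11.** $\big\|\sup_{x\text{ good}}|O_xf|\big\|_2\lesssim\|f\|_2$.

*Proof.* The parity of the coordinate sum is constant on each orbit. So multiplying $f(y)$ by $(-1)^{y_1+\dots+y_d}$ leaves $|O_xf|$ unchanged. On the Fourier side it replaces $\gamma$ by $-\gamma$. After splitting $f$ into two parts, we may therefore assume that $\hat f$ is supported where $\gamma\ge0$.

For $k\ge1$, $r\ge0$ and a tuple of positive integers $\mathbf a=(a_1,\dots,a_r)$ with $k+r\le d/2$, let $T_{k,\mathbf a}$ have multiplier
$$\tau_{k,\mathbf a}=\mathbb E\prod_{i=1}^r\big(\cos(2\pi a_i\xi_{\sigma(i)})-1\big)\prod_{i=r+1}^{r+k}c_{\sigma(i)}.$$
Set $T_{k,\mathbf a}=0$ if $k+r>d/2$. We claim that, where $\gamma\ge0$,
$$|\tau_{k,\mathbf a}|\lesssim(4u)^re^{-ku/4}\prod_{i}a_i^2.\tag{5}$$

To see this, condition on $\sigma(1),\dots,\sigma(r)$. The mean $g$ of the remaining $c_j$ satisfies
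$$d(1\pm g)\ge(d-r)(1\pm g)\ge d(1\pm\gamma)-2r\ge du-2r.$$
By Lemma 10, the conditional mean of the second product is $O(2^re^{-ku/4})$. Since $1-\cos a\theta\le a^2(1-\cos\theta)$, the mean modulus of the first product is at most
$$\frac{(du)^r}{d(d-1)\cdots(d-r+1)}\prod_ia_i^2\le(2u)^r\prod_ia_i^2.$$
This proves (5).

Let $\mathcal K=\{\lceil(1+\delta)^j\rceil:j\ge0\}\cap[1,d/2]$. This set has $O(1)$ elements in each interval $[y,2y]$. Given a good $x$, choose $k\in\mathcal K$ with $k\le N_1(x)\le(1+\delta)k$, and set aside $k$ entries of modulus $1$. For every $a\ge1$, at most $2\delta ka^{-4}$ of the remaining entries have modulus $a$.

In $\Phi_x$, write the factor of each remaining nonzero entry as $1+(\cos-1)$ and expand. This gives
$$O_x=\sum_{r\ge0}\frac1{r!}\sum_{i_1,\dots,i_r}T_{k,(|x_{i_1}|,\dots,|x_{i_r}|)},$$
where $i_1,\dots,i_r$ run over distinct indices of those entries. Consequently,
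$$\sup_{x\text{ good}}|O_xf|\le\sup_{k\in\mathcal K}|T_{k,\emptyset}f|+\sum_{r\ge1}\frac{(2\delta)^r}{r!}\sum_{a_1,\dots,a_r\ge1}\Big(\prod_ia_i^{-4}\Big)\Big(\sum_{k\in\mathcal K}|k^rT_{k,\mathbf a}f|^2\Big)^{1/2}.\tag{6}$$

Lemma 9 bounds the first term, because $|1-\tau_{k,\emptyset}|\le\mathbb E\sum_{i\le k}(1-c_{\sigma(i)})=ku$ and $|\tau_{k,\emptyset}|\lesssim e^{-ku/4}$.

For $r\ge1$, combine (5) with $y^{r-1}e^{-y/8}\le8^{r-1}(r-1)!$ to get
$$k^r|\tau_{k,\mathbf a}|\lesssim32^r\,r!\,(ku)e^{-ku/8}\prod_ia_i^2.$$
Since $\sum_{k\in\mathcal K}(ku)^2e^{-ku/4}\lesssim1$, Plancherel bounds the $\ell^2$ norm of the second term in (6) by a constant times
$$\sum_{r\ge1}\Big(64\delta\sum_{a\ge1}a^{-2}\Big)^r\|f\|_2=\sum_{r\ge1}\Big(\frac{\pi^2}{24}\Big)^r\|f\|_2\le\|f\|_2.\qquad∎$$

*Proof of Theorem 3.* We first show that most points are good. Suppose $0<\kappa\le c_0\le2^{-9}$, so that $L=1$ and $\rho=4\kappa$. For $2\le a\le n$, put $r_a=\lceil\delta n/(2a^4)\rceil$. If the absolute constant $c_0$ is small enough, Lemma 5 gives
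$$\mathbb P(N_a(X)\ge r_a)\le\binom d{r_a}\rho^{ar_a}\le\big(8e\delta^{-1}a^4\rho^{a-1}\big)^{r_a}\le2^{-ar_a}\le2^{-(\delta n/2)^{1/4}}.$$
If none of these events occurs and $N_1(X)\ge n/2$, then $X$ is good. By Lemma 6(c),
$$\mathbb P(X\text{ is not good})\le2^{-n}+n2^{-(\delta n/2)^{1/4}}\lesssim n^{-3}.\tag{7}$$

Now fix an integer $1\le n\le c_0d$. The sets $tG\cap\mathbb Z^d$ with $n(tG)=n$ are nested. By (1) and Lemma 6(c), their sizes lie between $2^n\binom dn$ and $4^n\binom dn$. Select the largest set in each dyadic range of sizes. This selects at most $n+1$ sets, and every set of the family lies in a selected set of at most twice its size.

Do this for every $n$. For each selected set $E$, let $\nu_E$ be the restriction of its uniform probability measure to the points that are not good. Since $E$ is a union of orbits,
$$\sup_{t:\ \kappa(tG)\le c_0}|M_{tG}f|\le|f|+2\sup_{x\text{ good}}O_x|f|+2\sum_E\nu_E*|f|.$$
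By (7), the total mass of the measures $\nu_E$ is $\lesssim\sum_{n\ge1}(n+1)n^{-3}\lesssim1$. Lemma 11 now gives the case $p=2$, and interpolation gives $p>2$. ∎

## 7. Proof of Theorem 4

We use the standard bootstrap for lacunary maximal functions (see [C, DR]). It needs one more quoted result, Stein's Littlewood–Paley inequality for symmetric diffusion semigroups [S, Chapter IV, Theorem 10]:
$$\Big\|\Big(\int_0^\infty s|\partial_sH_sf|^2\,ds\Big)^{1/2}\Big\|_q\lesssim_q\|f\|_q\qquad(1<q<\infty).\tag{8}$$

Fix $1<p<2$ and keep the notation of Section 4. For $\kappa_j>2^{-9}$, the operator $M_j(I-H_d)$ has norm $O(\kappa_j^{-1/2})$ on $\ell^2$ by Lemma 7, and norm at most $2$ on $\ell^1$. By interpolation, its norms on $\ell^p$ have sum $O_p(1)$. So in this range we may replace $M_j$ by $T_j=M_jH_d$. The multiplier $\tau_j=m_je^{-du}$ satisfies $|1-\tau_j|\lesssim s_ju$ and $|\tau_j|\lesssim(\kappa_j|\xi|)^{-1/2}$.

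In each of the two ranges, we now have convolutions $T_j$ with probability measures that satisfy (4) with $\epsilon_j=0$, where $s_{j+1}\ge2s_j$. Restrict $j$ to a finite nonempty subset of one range. Let $B\in[1,\infty)$ be the norm on $\ell^p$ of
$$f\mapsto\sup_j(T_j+H_{s_j})|f|.$$
It suffices to prove $B\lesssim_p1$. Put
$$D_j=T_j-H_{s_j},\qquad Q_s=H_s-H_{2s},\qquad g_kf=\Big(\sum_j|D_jQ_{2^ks_j}f|^2\Big)^{1/2}.$$
Since $\sum_{k\in\mathbb Z}Q_{2^ks}f=f$ in $\ell^2$, we have $\sup_j|D_jf|\le\sum_kg_kf$.

The multiplier of $Q_s$ has modulus at most $\omega(su)$, and $\omega(y)\omega(2^ky)\le2^{-|k|}$. So (4) and Plancherel give
$$\|g_kf\|_2\lesssim2^{-|k|/4}\|f\|_2.$$

The map $(f_j)\mapsto(D_jf_j)$ has norm at most $2$ on $\ell^1(\mathbb Z^d;\ell^1)$ and at most $B$ on $\ell^p(\mathbb Z^d;\ell^\infty)$. By interpolation, its norm on $\ell^q(\mathbb Z^d;\ell^2)$ is at most $\sqrt{2B}$, where $q=2p/(p+1)\in(1,p)$.

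For fixed $k$, the intervals $[2^ks_j,2^{k+1}s_j)$ are disjoint. Cauchy–Schwarz therefore gives $\sum_j|Q_{2^ks_j}f|^2\le\int_0^\infty s|\partial_sH_sf|^2ds$. By (8),
$$\|g_kf\|_q\lesssim_p\sqrt B\,\|f\|_q.$$

Interpolating between $q$ and $2$ yields $\|g_kf\|_p\lesssim_p\sqrt B\,2^{-\eta|k|}\|f\|_p$ for some $\eta=\eta(p)>0$. Summing over $k$ and using (3), we get $B\lesssim_p1+\sqrt B$. Hence $B\lesssim_p1$. ∎

## References

[BN] S. G. Bobkov, F. L. Nazarov, *On convex bodies and log-concave probability measures with unconditional basis*, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1807, Springer, 2003.

[B1] J. Bourgain, *On high dimensional maximal functions associated to convex bodies*, Amer. J. Math. 108 (1986), 1467–1476.

[B2] J. Bourgain, *On the $L^p$-bounds for maximal functions associated to convex bodies in $\mathbb R^n$*, Israel J. Math. 54 (1986), 257–265.

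[BMSW1] J. Bourgain, M. Mirek, E. M. Stein, B. Wróbel, *Dimension-free estimates for discrete Hardy–Littlewood averaging operators over the cubes in $\mathbb Z^d$*, Amer. J. Math. 141 (2019), 857–905.

[BMSW2] J. Bourgain, M. Mirek, E. M. Stein, B. Wróbel, *On discrete Hardy–Littlewood maximal functions over the balls in $\mathbb Z^d$: dimension-free estimates*, Lecture Notes in Math. 2256, Springer, 2020, 127–169.

[C] A. Carbery, *An almost-orthogonality principle with applications to maximal functions associated to convex bodies*, Bull. Amer. Math. Soc. 14 (1986), 269–274.

[DR] J. Duoandikoetxea, J. L. Rubio de Francia, *Maximal and singular integral operators via Fourier transform estimates*, Invent. Math. 84 (1986), 541–561.

[ER] P. Erdős, A. Rényi, *On the central limit theorem for samples from a finite population*, Publ. Math. Inst. Hungar. Acad. Sci. 4 (1959), 49–61.

[HKS] A. W. Harrow, A. Kolla, L. J. Schulman, *Dimension-free $L_2$ maximal inequality for spherical means in the hypercube*, Theory Comput. 10 (2014), 55–75.

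[HNW] M. Hormozi, J. Niksiński, B. Wróbel, *Dimension-free estimates for full discrete maximal functions associated with Euclidean balls and spheres*, arXiv:2609.10763.

[JS] K. Jin, Q. Su, *Full-radius dimension-free maximal inequalities for discrete Euclidean balls*, arXiv:2609.08433.

[KMPW] D. Kosz, M. Mirek, P. Plewa, B. Wróbel, *Some remarks on dimension-free estimates for the discrete Hardy–Littlewood maximal functions*, Israel J. Math. 254 (2023), 1–38.

[KNW] D. Kosz, J. Niksiński, B. Wróbel, *Uniform estimates for Delannoy numbers and dimension-free estimates for discrete maximal functions over cross-polytopes*, arXiv:2604.15844.

[MSW] M. Mirek, T. Z. Szarek, B. Wróbel, *Dimension-free estimates for discrete maximal functions over cubes in $\mathbb Z^d$*, arXiv:2609.24030.

[N] J. Niksiński, *High-dimensional discrete 1-symmetric convex bodies and dimension-free estimates for maximal functions*, arXiv:2608.17302.

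[N2] J. Niksiński, *Remark on dimension-free estimates for discrete maximal functions over $\ell^q$ balls: small dyadic scales*, Bull. London Math. Soc. 58 (2026), e70220.

[NW] J. Niksiński, B. Wróbel, *Dimension-free estimates for discrete maximal functions and lattice points in high-dimensional spheres and balls with small radii*, J. Math. Pures Appl. 214 (2026).

[S] E. M. Stein, *Topics in Harmonic Analysis Related to the Littlewood–Paley Theory*, Ann. of Math. Stud. 63, Princeton University Press, 1970.
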